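\documentclass[preprint,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Weak values from classical paths at finite $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak value is a ratio of sums over Feynman paths, and it has been argued
heuristically that coarse graining turns this ratio into a classical
conditional average. We prove this at finite $\hbar$, for every preselected
state and however unlikely the postselection, when the paths are resolved
through Lorentzian windows. For two observables, widths obeying
$2\gamma_1\gamma_2\geq\|[\hat X,\hat Y]\|$ exclude anomalous pointer shifts at
any coupling strength, and this constant is optimal. For a class of analytic
potentials and any number of times, the coarse-grained path sum equals a
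distribution of Newtonian trajectories up to an explicit relative error, on
the Ehrenfest time scale. The shape of the window matters. For quadratic
Lagrangians, Gaussian windows and sharp cells leave negative weights at every
width, and we find the exact threshold for windows with exponential tails.
\end{abstract}
\maketitle

The mean reading of a weakly coupled pointer, conditioned on a later
measurement, is governed by the weak value \cite{AAV}. It need not lie between
the extreme values of the measured quantity. Such anomalous values witness
contextuality \cite{pusey}, and classical models imitate them only by
disturbing the system \cite{ferrie,dressel}. One therefore expects them to
disappear when a system is observed on a classical scale. But how coarse must
the observation be? Do the anomalies vanish, or do they only become rare? Does
what remains agree with an average over classical trajectories?

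Path integrals are a natural setting for these questions. Matzkin
\cite{matzkin} wrote the weak value, to first order in the coupling, as a
ratio of path sums. He then argued that coarse graining removes the
off-diagonal terms of the semiclassical density matrix and leaves a classical
conditional average. That argument is heuristic and supplies neither a scale
nor an error. Recent works describe anomalous shifts through interfering
coarse-grained histories \cite{payne} or negative path quasiprobabilities
\cite{sokolovski}. The absence of negative weights is the linear positivity
condition of Goldstein and Page \cite{GP}. It fails for some states when the
histories are built from noncommuting projectors, and Hartle argued that
coarse graining restores it for practical purposes \cite{hartle}. Rigorous
estimates of Egorov type \cite{BR,KL,CH} do not settle the matter, because
they bound an absolute error. A weak value has the postselection probability
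in its denominator, so these bounds give no control over the rare
postselections that make anomalies large. Indeed, anomalies are known to occur
semiclassically \cite{tanaka} and in coherent states \cite{johansen}.

Here we obtain a classical limit that is uniform in the state and in the
postselected outcome. We first give a sharp condition under which the
coarse-grained path sum defines a true probability distribution, so that
anomalous shifts are strictly absent. We then compare it with Newtonian
trajectories at any number of times, with a \emph{relative} error bound.
Finally we show that slowly decaying windows are necessary. The proofs are in
the Appendices.

We use the standard protocol, written for the moment in one dimension. The
system is preselected in a state $\rho$, and $\hat q(t)$ is its Heisenberg
position under $\hat H=\hat p^2/2m+V(\hat q)$. At time $t_w$ it is coupled to
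a heavy pointer through $g\delta(t-t_w)\hat A\hat P$, with $g>0$. At time
$t_f$ it is postselected with an effect $\hat E$, and the pointer position $Q$
is read. Coarse graining enters through the window
\begin{equation}
L_\gamma(x)=\frac{1}{\pi}\frac{\gamma}{x^2+\gamma^2},
\end{equation}
which smooths both a bounded classical variable $A$ and an acceptance
probability $0\leq b\leq1$:
\begin{equation}
\hat A=\int dx\,A(x)L_{\gamma_1}(x-\hat q(t_w)),\qquad
\hat E=\int dy\,b(y)L_{\gamma_2}(y-\hat q(t_f)).
\label{AE}
\end{equation}
Let the pointer have finite position variance and a real wavefunction
$\phi(P)$ in momentum space, as the usual centered Gaussian does. For any $g$
its conditional mean reading is then
\begin{equation}
\langle Q\rangle=g\re A^w(\rho_g),\qquad
A^w(\rho)=\frac{\Tr\rho\hat E\hat A}{\Tr\rho\hat E},
\label{shift}
\end{equation}
where
$\rho_g=\int dP\,\phi(P)^2e^{-igP\hat A/\hbar}\rho\,e^{igP\hat A/\hbar}$ is
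again a state. This is a case of a general result of Dressel and Jordan
\cite{DJ}. It means that a bound on $A^w$ valid for all states applies to the
pointer at all coupling strengths.

To bring in the paths, place $n$ windows at times $t_1\leq\dots\leq t_n$ and
write $q_j=q(t_j)$. For a pure state, define
\begin{align}
W(x_1,\dots,x_n)&=\int dx_fdx_i\,\psi^*(x_f,t_f)\psi(x_i,t_i)
\int_{x_i}^{x_f}\mathcal D[q]\,e^{iS[q]/\hbar}
\prod_{j=1}^nL_{\gamma_j}(x_j-q_j)\nonumber\\
&=\Tr\rho\,L_{\gamma_n}(x_n-\hat q_n)\cdots L_{\gamma_1}(x_1-\hat q_1).
\label{W}
\end{align}
The second line is the definition used in the proofs, and it covers mixed
states. $W$ is a smoothed Kirkwood--Dirac distribution \cite{KD}. It is
normalized, and integrating over $x_j$ removes the $j$th window. With $n=2$,
$t_1=t_w$ and $t_2=t_f$,
\begin{equation}
A^w=\frac{\int dxdy\,A(x)b(y)W(x,y)}{\int dxdy\,b(y)W(x,y)}.
\label{ratio}
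\end{equation}
For vanishing widths and postselection at a point, this is the path integral
formula of Ref.~\cite{matzkin}. The denominator is real. Hence, if
$\re W\geq0$ for all states, $\langle Q\rangle/g$ is an ordinary conditional
mean of $A$, and
\begin{equation}
g\inf A\leq\langle Q\rangle\leq g\sup A
\label{range}
\end{equation}
for every $\rho$, $b$ and $g$. Conversely, if $\re W<0$ somewhere, indicator
functions $A$ and $b$ of small intervals give a negative weak value for a
positive observable.

Our first result makes no assumption on the form of the dynamics. Replace
$\hat q(t_w)$ and $\hat q(t_f)$ by any two observables with a bounded
commutator, and set
\begin{equation}
\kappa=\frac{\|[\hat X,\hat Y]\|}{2\gamma_1\gamma_2}.
\end{equation}
\begin{enumerate}
\item[(I)] \emph{If $\kappa\leq1$, then for every state and all $x,y$,}
\begin{equation}
|\arg W(x,y)|\leq\arcsin\kappa .
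\label{phase2}
\end{equation}
\emph{In particular $\re W\geq0$ and Eq.~(\ref{range}) holds. For each
$\kappa\leq1$ the bound is attained by a qubit, and for each $\kappa>1$ there
is a qubit with $\re W<0$.}
\end{enumerate}
For two components of a spin $j$, in units of $\hbar$, it suffices that
$\gamma_1\gamma_2\geq j/2$. The resolution $\sqrt j$ that Kofler and Brukner
found for approximate classicality \cite{KB} thus gives an exact statement
with these windows.

Consider next a particle in $d$ dimensions, with a real potential
\begin{equation}
V(q)=\frac m2\,q\cdot\Omega q+\int e^{ik\cdot q}d\mu(k),
\label{V}
\end{equation}
where $\Omega$ is a symmetric matrix and $\mu$ is a complex measure with
$\int e^{\beta|k|}d|\mu|<\infty$ for some $\beta>0$. Potentials of this form
are familiar from the rigorous theory of path integrals \cite{AHK}. They
include traps, inverted oscillators, optical lattices and finite arrays of
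Gaussian scatterers. For a time interval of length $T$, define
\begin{equation}
\lambda^2=\|\Omega\|+\frac1m\int|k|^2e^{\beta|k|}d|\mu|(k),\qquad
\Gamma=\frac{\hbar\sinh\lambda T}{m\lambda}.
\label{Gamma}
\end{equation}
Here $|k|=\sum_a|k_a|$, $\|\Omega\|$ is the largest absolute row sum, and
$\beta$ is chosen so that $\lambda$ is finite. The rate $\lambda$ is an upper
bound on the classical instability. The commutator of two position components
within the interval has norm at most $\Gamma$, and for this bound one may take
$\beta=0$.

In one dimension, anomalous shifts are therefore absent as soon as
$\gamma_1\gamma_2\geq\Gamma/2$ with $T=t_f-t_w$. For a free particle this reads
$\gamma_1\gamma_2\geq\hbar T/2m$. At fixed widths it holds up to the Ehrenfest
time $T\simeq\lambda^{-1}\ln(4m\lambda\gamma_1\gamma_2/\hbar)$. This time scale
is optimal: an inverted oscillator has anomalous weak values once
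$\kappa>1+\sqrt2$, which happens less than $1/\lambda$ later (Appendix 1).

We now turn to entire coarse-grained paths. Each window acts on one Cartesian
component $q_j=q^{a_j}(t_j)$, and the times, which may coincide, lie in
$[t_0-T/2,t_0+T/2]$. Let $\mathcal H(z)$ be the Husimi distribution of the
state at $t_0$, formed with coherent states of position variance
$\sigma^2=(\hbar/2m\lambda)\tanh(\lambda T/2)$. Let $q^{cl}(t;z)$ be the
Newtonian trajectory through the phase space point $z$ at $t_0$. The classical
counterpart of Eq.~(\ref{W}) is the probability density
\begin{equation}
W_{cl}(x_1,\dots,x_n)=\int dz\,\mathcal H(z)\prod_{j=1}^n
L_{\gamma_j}(x_j-q^{cl}_j(z)).
\end{equation}
The comparison is controlled by
\begin{equation}
\Lambda=\sum_{j=1}^n\frac1{\gamma_j},\qquad\eta=\Gamma\Lambda^2 .
\end{equation}
\begin{enumerate}
\item[(II)] \emph{Assume $4\Gamma\Lambda\leq\beta$. For every state, all
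$x_1,\dots,x_n$ and any ordering of the factors in Eq.~(\ref{W}),}
\begin{align}
|\arg W|&\leq\arcsin3\eta&&\text{if }\eta\leq1/5,\label{phasen}\\
|W-W_{cl}|&\leq4\sqrt\eta\;W_{cl}&&\text{if }\eta\leq1/100.\label{rel}
\end{align}
\end{enumerate}
The numerical constants do not depend on $n$, $d$ or $T$. At fixed widths and
times, all the conditions hold for small enough $\hbar$.

The weak value follows at once. Let $\langle\cdot\rangle_{cl}$ denote the
average with weight proportional to $bW_{cl}$, and let $\Delta_{cl}A$ be the
corresponding standard deviation of $A$. Subtract $\langle A\rangle_{cl}$ from
Eq.~(\ref{ratio}). By Eq.~(\ref{rel}), the modulus of the difference is at most
$4\sqrt\eta\,(1-4\sqrt\eta)^{-1}\langle|A-\langle A\rangle_{cl}|\rangle_{cl}$.
For $\eta\leq1/100$ this gives
\begin{equation}
\left|A^w-\langle A\rangle_{cl}\right|\leq7\sqrt\eta\;\Delta_{cl}A .
\label{main}
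\end{equation}
This is the classical limit proposed in Ref.~\cite{matzkin}, now with an error
bound in which the postselection probability does not appear. The same proof
applies when $A$ depends on several of the $x_j$, that is, to sequential weak
values \cite{GC}. No assumption is made on the state, so scarred eigenstates
and macroscopic superpositions are included.

Three comments may help in using these results. (i) The bounds in
Eq.~(\ref{range}) are those of the unsmoothed function $A$. When $A$ is
monotonic, for instance when it records on which side of a point the particle
lies, they are also the spectral bounds of $\hat A$. (ii) The correlations of
several weak pointers are given by nested anticommutators \cite{abbott}, which
are averages of Eq.~(\ref{W}) over orderings. Under Eq.~(\ref{phasen}) they are
moments of one probability distribution, and so obey all Leggett--Garg
inequalities. (iii) If $|\arg W|\leq\theta<\pi/2$ and
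$\mathcal S\subset\mathcal S'$ are sets of coarse-grained paths, the weak
values of their indicators obey
$|\Pi^w_{\mathcal S}|\leq\re\Pi^w_{\mathcal S'}/\cos\theta$. A small weak value
on the entrance segment of a nested interferometer \cite{danan} can then no
longer result from large opposite contributions of the paths that continue
into the inner arms.

Lorentzian windows have a cost: a very distant reading is more likely to come
from the tail of the window than from the tail of the wavefunction. Such a
cost cannot be avoided. Consider a quadratic Lagrangian in one dimension, for
which $[\hat q(t_w),\hat q(t_f)]=ic$ is a number, assumed nonzero. Replace the
Lorentzians by any bounded probability densities $w_1,w_2$, with decay rates
$\alpha_j=\sup\{a\geq0:\int e^{a|x|}w_j\,dx<\infty\}$.
\begin{enumerate}
\item[(III)] \emph{If either rate is infinite, or if
$\alpha_1\alpha_2|c|>\pi$, then $\re W$ takes negative values in every
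Gaussian state. For $w_j(x)=(\alpha_j/\pi)\sech\alpha_jx$, one has
$\re W\geq0$ for all states if and only if}
\begin{equation}
\alpha_1\alpha_2|c|\leq\pi .
\label{sech}
\end{equation}
\end{enumerate}
One Gaussian window or one sharp cell is thus enough to leave anomalous weak
values, however wide it is. For general observables even exponential tails
fail: a statement like (I) requires tails that decay no faster than $1/x^2$
(Appendix 3).

A simple example shows what goes wrong with a sharp postselection domain. Take
the centered Gaussian state in which $\hat q(t_w)$ and $\hat q(t_f)$ are
uncorrelated, each with variance $|c|/2$. Postselection at $q(t_f)=y$ gives
\begin{equation}
(\cos k\hat q)^w=e^{-|c|k^2/2}\cosh ky .
\label{example}
\end{equation}
Since $c\propto\hbar$, postselection on any fixed domain away from the origin
leaves an anomaly that survives as $\hbar\to0$. The event is classically
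forbidden, and the anomaly is of the kind associated with complex trajectories
\cite{tanaka}. If the postselection is smoothed as in Eq.~(\ref{AE}), the
anomaly of the same unsmoothed observable is at most $|kc|/\gamma_2$, for all
states and domains (Appendix 1).

In conclusion, coarse graining can remove anomalous weak values exactly, at
finite $\hbar$ and at any coupling strength. With Lorentzian windows the path
sum becomes a sum over classical trajectories with a small relative error,
uniformly over states and outcomes. The thresholds in (I) and (III) are sharp.
The numerical constants in (II) are not, and we do not claim that the power
$\sqrt\eta$ in Eq.~(\ref{rel}) is optimal. The best value of $\kappa$ for the
potentials (\ref{V}) is known only to lie between $1$ and $1+\sqrt2$. Singular
potentials and hard walls remain to be treated.

\renewcommand{\theequation}{A-\arabic{equation}}
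\setcounter{equation}{0}

\section*{Appendix 1 - Pointer shift and two-time positivity}

Hats are omitted in the Appendices. For a pure preselected state, the joint
state after the coupling is $\phi(P)\psi_P$, with $\psi_P=e^{-igPA/\hbar}\psi$.
Since $Q=i\hbar\partial_P$,
\begin{equation}
\langle EQ\rangle=\int dP\left[i\hbar\phi\phi'\langle\psi_P|E\psi_P\rangle
+g\phi^2\langle\psi_P|EA\psi_P\rangle\right].
\end{equation}
The left side is real and the first term is imaginary. Taking the real part
and dividing by $\Tr\rho_gE$ gives Eq.~(\ref{shift}). Mixed states follow by
linearity of the numerator and denominator.

Statement (I) concerns the positivity of a Jordan product. Such inequalities
are known for powers of $|p|$ and $|q|$ \cite{lieb,CS}; here only a commutator
bound is used. We assume that the self-adjoint operators $X,Y$ and their
resolvents preserve a common dense subspace. This is automatic in finite
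dimension. For the potentials (\ref{V}) the subspace is the Schwartz space
(Appendix 2).

Replace $X$ by $(X-x)/\gamma_1$ and $Y$ by $(Y-y)/\gamma_2$, so that
$[X,Y]=iC$ with $\|C\|=2\kappa$. For $\psi$ in the invariant subspace put
$\chi=(1+Y^2)^{-1}(1+X^2)^{-1}\psi$. Up to a positive factor, $W$ is
$\langle\psi|\chi\rangle$, the complex conjugate of
\begin{equation}
\zeta=\langle\chi|(1+X^2)(1+Y^2)\chi\rangle .
\end{equation}
Let $u=\frac12(XY+YX)\chi$ and $v=\frac12C\chi$. Then $XY\chi=u+iv$,
$YX\chi=u-iv$ and $\|v\|\leq\kappa\|\chi\|$. The identity
$X^2Y^2=(XY)^2+iXCY$ gives $\zeta=\zeta_1+\zeta_2$, with
\begin{align}
\zeta_1&=\|\chi\|^2-\|v\|^2+\|u\|^2+2i\re\langle u|v\rangle,\\
\zeta_2&=\|X\chi\|^2+\|Y\chi\|^2+i\langle X\chi|CY\chi\rangle .
\end{align}
For the first term,
\begin{equation}
\re\zeta_1\geq(1-\kappa^2)\|\chi\|^2+\|u\|^2
\geq2\sqrt{1-\kappa^2}\,\|\chi\|\|u\|,\qquad
|\im\zeta_1|\leq2\kappa\|\chi\|\|u\| .
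\end{equation}
The second lies in a disk with center $\|X\chi\|^2+\|Y\chi\|^2$ and radius at
most $\kappa$ times this number. Both terms therefore belong to the closed
sector $|\arg\zeta|\leq\arcsin\kappa$, which we take to include $0$. The
sector is a convex cone, so it contains their sum. By continuity and
convexity, Eq.~(\ref{phase2}) holds for all states.

For sharpness take $\gamma_1=\gamma_2=1$, $X=\sqrt\kappa\,\sigma_x$,
$Y=\sqrt\kappa\,\sigma_y$ and $x=y=\sqrt{1+\kappa}$. The product of the
windows is proportional to
\begin{equation}
(1+r\sigma_y)(1+r\sigma_x)=1+r(\sigma_x+\sigma_y)-ir^2\sigma_z,\qquad
r^2=\frac{\kappa}{1+\kappa}.
\end{equation}
Its expectation values fill an ellipse centered at $1$, with semi-axes
$\sqrt2\,r$ and $r^2$. For $\kappa<1$ the tangents from the origin have
$\tan^2\theta=r^4/(1-2r^2)=\kappa^2/(1-\kappa^2)$, so $\sin\theta=\kappa$. At
$\kappa=1$ the ellipse touches the origin, and the angle $\pi/2$ is attained
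in the limit. For $\kappa>1$ it enters the left half-plane.

For the inverted oscillator the commutator is the number $i\Gamma$, so
$C=2\kappa$. Choose $\chi$ Gaussian, with $X$ and $Y$ centered, uncorrelated
and of variance $\kappa$. Wick's theorem gives
$\langle X^2Y^2\rangle=\kappa^2+2(i\kappa)^2$, and hence
$\zeta=1+2\kappa-\kappa^2$. This is negative for $\kappa>1+\sqrt2$.

Finally, let $A$ be any bounded observable with $[A,q(t_f)]$ bounded. Put
$N=q(t_f)-y-i\gamma_2$ and $\varphi=N^{-1}\psi$. Then
\begin{equation}
\langle\psi|(N^\dagger N)^{-1}A\psi\rangle=\langle\varphi|A\varphi\rangle
+\langle\varphi|N^{-1}[A,q(t_f)]\varphi\rangle .
\end{equation}
Integrating against $b(y)$ shows that $A^w$ is within
$\|[A,q(t_f)]\|/\gamma_2$ of an ordinary expectation value of $A$. This gives
the bound quoted after Eq.~(\ref{example}).

\section*{Appendix 2 - Reduction to classical paths}

The proof of (II) estimates all nested commutators at once. Its lowest order
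is a bound of the Lieb--Robinson type known for anharmonic systems
\cite{NRSS}, and analytic norms were used for long-time Egorov estimates in
Ref.~\cite{BGP}. Slowly varying weights are a standard device of the
Weyl--H\"ormander calculus \cite{hormander,prouff}. We work directly with
operators in order to get explicit constants that are uniform in $n$, $d$ and
$T$.

Set $t_0=0$. On $L^2(\mathbb R^d)\oplus L^2(\mathbb R^{2d})$ define
\begin{equation}
\xi^a(t)=q^a(t)\oplus q^{cl,a}(t;z),\qquad\pi^a(t)=m\dot\xi^a(t),
\end{equation}
where the classical part acts by multiplication. Both parts obey
$m\ddot\xi=-\nabla V(\xi)$, and
$[\xi^a(t),\pi^{a'}(t)]=i\hbar\delta_{aa'}\oplus0$. All identities below are
understood on Schwartz functions.

Let $\mathcal A$ be the algebra of bounded operators that preserve the
Schwartz functions and whose iterated commutators with $\xi(0)$ and $\pi(0)$
are all bounded. Consider the propagator $U_I$ in the interaction picture
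defined by the quadratic part of the Hamiltonian. Since $\mu$ has all moments,
an $r$-fold commutator of the $l$th term of its Dyson series is bounded by
$C_rl^rC^l/l!$. Thus $U_I$ and $U_I^\dagger$ have bounded iterated commutators
with $q$ and $p$, and so preserve the Schwartz space. The classical flow has
bounded derivatives and differs from the linear flow by a bounded function. It
follows that $\xi(t)$ and $\pi(t)$ are linear combinations of $\xi(0),\pi(0)$
plus elements of $\mathcal A$, with bounds uniform for $|t|\leq T/2$. Their
mutual commutators belong to $\mathcal A$, as do $e^{ik\cdot\xi(t)}$ and the
resolvents of $\xi^a(t)$.

To each $B\in\mathcal A$ we associate the formal power series
\begin{equation}
M_B(s)=\sum_{r\geq0}\frac{s^r}{r!}
\sup\|[\xi_{(1)},[\xi_{(2)},\dots[\xi_{(r)},B]\dots]]\| ,
\end{equation}
where each $\xi_{(i)}$ ranges over all $\xi^a(t)$ with $|t|\leq T/2$. Its
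coefficients are finite, and $M_B(0)=\|B\|$. We write $\preceq$ for inequality
of all coefficients, and take suprema of series coefficient by coefficient.
The Leibniz rule and the definition give
\begin{equation}
M_{B_1B_2}\preceq M_{B_1}M_{B_2},\qquad M_B'=\sup_\xi M_{[\xi,B]} .
\end{equation}
Define a series $\Phi$ by $\Phi(0)=0$ and
$\Phi'=\sup_{\xi,\xi'}M_{[\xi,\xi']}$. For $R=(\xi-x\pm i\gamma)^{-1}$ we have
$[\xi',R]=-R[\xi',\xi]R$, while
\begin{equation}
[e^{ik\cdot\xi},B]=i\int_0^1d\theta\,e^{i\theta k\cdot\xi}
[k\cdot\xi,B]\,e^{i(1-\theta)k\cdot\xi}.
\label{duhamel}
\end{equation}
Induction on the degree, starting from $\|R\|\leq1/\gamma$ and
$\|e^{ik\cdot\xi}\|=1$, yields
\begin{equation}
M_R\preceq\frac1{\gamma-\Phi},\qquad M_{e^{ik\cdot\xi(t)}}\preceq e^{|k|\Phi}.
\label{resolvent}
\end{equation}
Using Eq.~(\ref{duhamel}) once more,
\begin{equation}
M_{[\partial_aV(\xi(t)),B]}\preceq m\ell\,\sup_{a'}M_{[\xi^{a'}(t),B]},\qquad
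\ell(s)=\|\Omega\|+\frac1m\int|k|^2e^{|k|\Phi(s)}d|\mu| .
\end{equation}
Now take the commutator with $B$ of the integrated equation of motion
\begin{equation}
\xi(t)=\xi(t')+\frac{t-t'}{m}\pi(t')
-\frac1m\int_{t'}^tdu\,(t-u)\nabla V(\xi(u)),
\end{equation}
and iterate. Each coefficient is bounded on the time interval, so the
remainder tends to zero coefficient by coefficient. For $|t-t'|\leq\tau$ we
obtain
\begin{equation}
M_{[\xi^a(t),B]}\preceq\cosh(\tau\sqrt\ell)\sup_{a'}M_{[\xi^{a'}(t'),B]}
+\frac{\sinh(\tau\sqrt\ell)}{m\sqrt\ell}\sup_{a'}M_{[\pi^{a'}(t'),B]} .
\label{gronwall}
\end{equation}
This also holds when $B$ is a component of $\xi(t')$, and then it gives
\begin{equation}
\Phi'\preceq\frac{\hbar\sinh(T\sqrt\ell)}{m\sqrt\ell}.
\label{closed}
\end{equation}
The constant term is the commutator bound stated after Eq.~(\ref{Gamma}).

The terms of degree at most $r$ on the right of Eq.~(\ref{closed}) involve only
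the terms of degree at most $r-1$ of $\Phi'$. Suppose the latter sum to at most
$\Gamma$ at $s=\beta/\Gamma$, which is trivially true for $r=0$. They then
contribute at most $\beta$ to $\Phi$, and give $\ell\leq\lambda^2$. So the
terms of degree at most $r$ of $\Phi'$ also sum to at most $\Gamma$. By
induction the series converge, and
\begin{equation}
\Phi'(s)\leq\Gamma,\quad\Phi(s)\leq\Gamma s,\quad\ell(s)\leq\lambda^2
\qquad(0\leq s\leq\beta/\Gamma).
\label{boot}
\end{equation}

We next bound the effect of moving an operator through a window. Let
$\xi_j=\xi^{a_j}(t_j)$ and $N_j=\xi_j-x_j-i\gamma_j$. Choose
$s_*\leq\beta/\Gamma$ and numbers $\epsilon_j>0$ such that
\begin{equation}
\epsilon_j(\gamma_j-\Gamma s_*)\geq1 .
\label{eps}
\end{equation}
By Eqs.~(\ref{resolvent}) and (\ref{boot}), $M_{N_j^{-1}}(s)\leq\epsilon_j$ for
$s\leq s_*$, and likewise for $N_j^\dagger$. Let $\mathcal C_j$ be conjugation
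by $N_j$, $N_j^\dagger$ or one of their inverses. We have
$N_jBN_j^{-1}=B+[\xi_j,B]N_j^{-1}$ and $N_j^{-1}BN_j=B-N_j^{-1}[\xi_j,B]$.
Since $M_B$ is convex, for $s\leq s_*$,
\begin{equation}
M_{\mathcal C_jB-B}(s)\leq\epsilon_jM_B'(s),\qquad
M_{\mathcal C_jB}(s)\leq M_B(s+\epsilon_j).
\label{conj}
\end{equation}
Thus each conjugation only shifts the argument of the series. Define
\begin{equation}
F_j=N_j^\dagger N_j\cdots N_n^\dagger N_n,\qquad G_j=N_j\cdots N_n .
\end{equation}
Up to the factor $\prod_j\gamma_j/\pi$, $W$ is the expectation value of
$F_1^{-1}$ in the first summand. The order of the times plays no role in what
follows.

To prove Eq.~(\ref{phasen}), take $\epsilon_j=3/(2\gamma_j)$ and
$s_*=\sum_j\epsilon_j=3\Lambda/2$. Equation (\ref{eps}) holds because
$\Gamma s_*/\gamma_j\leq3\eta/2\leq0.3$. Write $F_j=G_j^\dagger B_jG_j$ and
$(G_{j+1}^\dagger)^{-1}\xi_jG_{j+1}^\dagger=\xi_j+D_j$. Then $B_n=1$, and
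substitution in $F_j=N_j^\dagger N_jF_{j+1}$ gives
\begin{equation}
B_j=\left(1+(N_j^\dagger)^{-1}D_j\right)\left(1+D_jN_j^{-1}\right)
N_jB_{j+1}N_j^{-1}.
\label{recursion}
\end{equation}
With $\mathcal C_kB=(N_k^\dagger)^{-1}BN_k^\dagger$, telescoping gives
\begin{equation}
D_j=\sum_{k>j}\mathcal C_{j+1}\cdots\mathcal C_{k-1}
\left((N_k^\dagger)^{-1}[\xi_j,\xi_k]\right).
\end{equation}
Put $s_j=\sum_{i<j}\epsilon_i$. Equations (\ref{boot}) and (\ref{conj}) imply
$M_{D_j}(s_j)\leq\Gamma\sum_{k>j}\epsilon_k$, since no argument exceeds $s_*$.
Equation (\ref{recursion}) then gives
\begin{equation}
1+M_{B_j-1}(s_j)\leq\Big(1+\Gamma\epsilon_j\sum_{k>j}\epsilon_k\Big)^2
\left(1+M_{B_{j+1}-1}(s_{j+1})\right).
\end{equation}
Hence $\|B_1-1\|\leq e^{\Gamma s_*^2}-1=e^{9\eta/4}-1\leq3\eta$ for
$\eta\leq1/5$. With $\chi=F_1^{-1}\psi$, the number
$\langle\psi|F_1^{-1}\psi\rangle$ is the complex conjugate of
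$\langle G_1\chi|B_1G_1\chi\rangle$. It lies in the disk of center
$\|G_1\chi\|^2$ and radius $3\eta\|G_1\chi\|^2$. This proves
Eq.~(\ref{phasen}), first for Schwartz functions and then for all states by
continuity and convexity.

To prove Eq.~(\ref{rel}) we connect the two summands. For a Schwartz function
$h$ with phase space translates $h_z$, let
$(J_h\psi)(z)=(2\pi\hbar)^{-d/2}\langle h_z|\psi\rangle$, and let $J_h$ vanish
on the second summand. Then $\|J_h\|=\|h\|$ and
\begin{equation}
[\xi^a(0),J_h]=-J_{q^ah},\qquad[\pi^a(0),J_h]=-J_{p^ah},
\label{Jcomm}
\end{equation}
so $J_h$ and $J_h^\dagger$ belong to $\mathcal A$. Write $J=J_{h_0}$, where
$h_0$ is the normalized Gaussian of variance $\sigma^2$. Then
$J^\dagger J\psi=\psi$ and $|J\psi|^2=\mathcal H$.

Let $u_r=\sup_\omega M_{J_{\omega h_0}}$, where $\omega$ is any product of $r$
factors $q^a/\sigma$ or $2\sigma p^a/\hbar$. In the number basis, the matrix
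elements of either factor are bounded in modulus by those of $q^a/\sigma$,
which are nonnegative. Gaussian moments therefore give
$u_r(0)\leq\sqrt{(2r-1)!!}\leq r!$. Equations (\ref{gronwall}) and
(\ref{Jcomm}), with $t'=0$ and $\tau=T/2$, give
\begin{equation}
u_r'\preceq\Delta\,u_{r+1},\qquad
\Delta=\sigma\cosh\frac{T\sqrt\ell}2
+\frac{\hbar}{2m\sigma\sqrt\ell}\sinh\frac{T\sqrt\ell}2 .
\end{equation}
By iteration, $u_r\preceq\sum_lu_{r+l}(0)(\int_0^s\Delta)^l/l!$. Our choice of
$\sigma$ and Eq.~(\ref{boot}) give
$\Delta(s)\leq2\sigma\cosh(\lambda T/2)=\sqrt\Gamma$. Summing the series for
$u_0$ and $u_1$, we find for $s\leq\beta/\Gamma$ and $s\sqrt\Gamma<1$,
\begin{equation}
M_J(s)\leq\frac1{1-s\sqrt\Gamma},\qquad
M_J'(s)\leq\frac{\sqrt\Gamma}{(1-s\sqrt\Gamma)^2}.
\label{MJ}
\end{equation}

Now take $\epsilon_j=1.04/\gamma_j$, $s_0=\sum_j\epsilon_j$ and $s_*=3s_0$.
Then $\Gamma s_*=3.12\,\Gamma\Lambda\leq\beta$, and Eq.~(\ref{eps}) holds for
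$\eta\leq1/100$. Put $\Xi=F_1JF_1^{-1}-J$. On the second summand $F_1^{-1}$ is
multiplication by the positive function $f=|G_1|^{-2}$. Therefore
$JF_1^{-1}=f(J+\Xi)$, and
\begin{equation}
\langle\psi|F_1^{-1}\psi\rangle=\langle J\psi|JF_1^{-1}\psi\rangle
=\|\varphi\|^2+\langle\varphi|G_1^{-1}\Xi J^\dagger G_1\varphi\rangle,\qquad
\varphi=G_1^{-1}J\psi .
\end{equation}
Up to the common factor $\prod_j\gamma_j/\pi$, the left side is $W$ and
$\|\varphi\|^2$ is $W_{cl}$. By Eq.~(\ref{conj}) and $M_{J^\dagger}=M_J$, the
relative error is at most
\begin{equation}
\|G_1^{-1}\Xi J^\dagger G_1\|\leq M_\Xi(s_0)M_J(s_0).
\end{equation}
The operator $\Xi+J$ arises from $J$ by $2n$ conjugations, whose shifts add up
to $2s_0$. Telescoping with Eq.~(\ref{conj}), and using that $M_J'$ is
increasing, gives $M_\Xi(s_0)\leq\int_{s_0}^{3s_0}M_J'(s)\,ds$. With
$y=s_0\sqrt\Gamma=1.04\sqrt\eta\leq0.104$, Eq.~(\ref{MJ}) yields
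\begin{equation}
\frac{|W-W_{cl}|}{W_{cl}}\leq\frac{2y}{(1-3y)(1-y)^2}\leq4\sqrt\eta .
\end{equation}
Both $W$ and $W_{cl}$ are linear and continuous in $\rho$, so Eq.~(\ref{rel})
holds for all states.

The dependence of Eq.~(\ref{phasen}) on $\eta$ is optimal up to a constant.
For a free particle in a Gaussian state, place $l$ windows at each end of the
interval, all with $\gamma_j=x_j=\gamma$. Let $l\to\infty$ with
$a=l/\gamma$ fixed, so that $\eta=4a^2\Gamma$. The function
$[L_\gamma(\gamma-q)/L_\gamma(\gamma)]^l$ tends to $e^{aq}$ and is bounded by
$e^{a|q|}$. By dominated convergence, the phase of $W$ tends to that of
$\langle e^{aq(T/2)}e^{aq(-T/2)}\rangle$, which is $-a^2\Gamma/2=-\eta/8$. In
particular $\re W$ can be negative when $\eta$ is slightly above $4\pi$.

\section*{Appendix 3 - Windows with lighter tails}

Write $q_1=q(t_w)$ and $q_2=q(t_f)$, with $[q_1,q_2]=ic$. Take a Gaussian
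state, centered without loss of generality, with covariance matrix $\Sigma$.
Then
\begin{equation}
\langle e^{ik_2q_2}e^{ik_1q_1}\rangle=e^{-k\cdot\Sigma k/2+ick_1k_2/2}.
\label{char}
\end{equation}
Since $c\neq0$, $\Sigma$ is positive definite, and the inverse Fourier
transform of Eq.~(\ref{char}) is a decaying complex Gaussian. $W$ is its
convolution with the windows. With $\tilde w_j(k)=\int e^{ikx}w_j(x)dx$,
\begin{equation}
\int dxdy\,e^{ik_1x+ik_2y}\re W=\tilde w_1(k_1)\tilde w_2(k_2)\,
e^{-k\cdot\Sigma k/2}\cos\frac{ck_1k_2}2 .
\label{FT}
\end{equation}
The integral converges absolutely when each $k_j$ is real or satisfies
$|\im k_j|<\alpha_j$.

Suppose that $\re W\geq0$. For $k_j=-ia_j$ with $0<a_j<\alpha_j$, the left side
is positive, and the right side has the sign of $\cos(ca_1a_2/2)$. This
excludes $\alpha_1\alpha_2|c|>\pi$. If $\alpha_1=\infty$, take $k_1=-ia$ and
$k_2$ real. The modulus of the left side is largest at $k_2=0$, so
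\begin{equation}
|\tilde w_2(k_2)|\,e^{-\Sigma_{22}k_2^2/2}\cosh\frac{cak_2}2\leq1 .
\end{equation}
Letting $a\to\infty$ forces $\tilde w_2(k_2)=0$ for all $k_2\neq0$. This
contradicts the continuity of $\tilde w_2$ and $\tilde w_2(0)=1$. The case
$\alpha_2=\infty$ is symmetric.

For hyperbolic secant windows we use a kernel factorization, in the spirit of
Kato's treatment of positive commutators \cite{kato}. A phase space
translation sets both centers to zero. Represent $q_1$ as multiplication by
$x$ and $q_2$ as $-ic\partial_x$. Since $\tilde w_2(k)=\sech(\pi k/2\alpha_2)$,
the kernel of $w_1(q_1)w_2(q_2)+w_2(q_2)w_1(q_1)$ is a positive multiple of
\begin{equation}
\frac{\cosh[\alpha_1(x+x')/2]}{\cosh\alpha_1x\,\cosh\alpha_1x'}\times
\frac{\cosh a(x-x')}{\cosh a'(x-x')},\qquad
a=\frac{\alpha_1}2,\quad a'=\frac{\pi}{2\alpha_2|c|}.
\end{equation}
The first factor is a sum of two kernels of the form $h(x)h(x')$. The second is
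positive definite for $a\leq a'$ \cite{BP}: it is constant if $a=a'$, and
otherwise
\begin{equation}
\int ds\,e^{iks}\frac{\cosh as}{\cosh a's}=\frac{2\pi}{a'}\,
\frac{\cos(\pi a/2a')\cosh(\pi k/2a')}{\cos(\pi a/a')+\cosh(\pi k/a')}>0 .
\end{equation}
A product of positive definite kernels is positive definite, and $a\leq a'$ is
Eq.~(\ref{sech}). This completes the proof of (III).

To obtain Eq.~(\ref{example}), set $\Sigma=(|c|/2)\mathbb I$ in
Eq.~(\ref{char}), multiply by $e^{-ik_2y}$ and integrate over $k_2$. Dividing
by the value at $k_1=0$ gives
$(e^{ikq})^w=e^{-|c|k^2/2}e^{ky\operatorname{sgn}c}$. Averaging over $\pm k$
gives the result.

Lastly, suppose that two positive, continuously differentiable windows give
$\re W\geq0$ for all states and all pairs with $\|[X,Y]\|\leq\delta$, for some
$\delta>0$. Take $X=a\sigma_x$ and $Y=(\delta/2a)\sigma_y$. The window
operators are proportional to $1+r_1\sigma_x$ and $1+r_2\sigma_y$, and
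positivity requires $r_1^2+r_2^2\leq1$. Choose $y$ where $w_2$ has nonzero
slope, so that $|r_2|\geq\mathrm{const}/a$ for large $a$. Choose $x=\pm a$, so
that $1-r_1^2\leq4w_1(\pm2a)/w_1(0)$. Then
$w_1(\pm2a)\geq\mathrm{const}/a^2$, and the same holds for $w_2$. The
Lorentzian therefore has the fastest decay compatible with a statement of the
form (I).

\end{document}
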